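\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bj}{\mathbf j}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\mathbf n}
\newcommand{\bV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
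\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\pt}{\partial_t}
\newcommand{\iQ}{\int_{Q_T}}
\newcommand{\iO}{\int_\Omega}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\title[$N$-phase quasi-incompressible Navier--Stokes/Cahn--Hilliard]{Global weak solutions of an $N$-phase quasi-incompressible Navier--Stokes/Cahn--Hilliard model with arbitrary densities and degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76T30, 35D30, 35K65, 35B25}
\keywords{Navier--Stokes/Cahn--Hilliard, quasi-incompressible mixtures, Maxwell--Stefan diffusion, degenerate mobility, weak solutions, incompressible limit}

\begin{document}

\begin{abstract}
We consider the diffuse interface model for $N\ge2$ incompressible viscous fluids with arbitrary densities, mass-averaged velocity and Maxwell--Stefan diffusion. The mobility vanishes when a phase is absent, and the pressure is one of the forces that drive diffusion. We prove that weak solutions exist globally for all data of finite energy, in two and three dimensions, on the torus or in a bounded domain with Navier slip. The gradient energy is the standard one, and both Flory--Huggins and polynomial potentials are allowed. The result appears to be new already for two phases. The proof rests on the damping effect of the capillary force: testing the force balance of each phase with the gradient of its volume fraction removes the pressure and gives an $H^2$ bound. To pass to the limit in the diffusion law, we construct cut-off functions that are regular in time and outside of which the volume fractions are uniformly close to their mollifications. The estimates are uniform in the density differences and also give the limit to the $N$-phase model H, globally in time.
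\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a \textit{diffuse interface model} for a mixture of $N\ge2$ incompressible viscous fluids with constant specific densities $\rho_1,\dots,\rho_N>0$. Let $d\in\{2,3\}$, let $\Omega$ be the torus $\mathbb T^d$ or a smooth bounded domain in $\R^d$, and put $Q_T=\Omega\times(0,T)$. For $i=1,\dots,N$ the equations in $Q_T$ are
\begin{subequations}\label{model}
\begin{align}
\pt(\rho\bu)+\Div(\rho\bu\otimes\bu)&=\Div S(\phi,\D\bu)-\nabla p-\sum_k\phi_k\nabla\mu_k,\label{m1}\\
\pt\phi_i+\Div(\phi_i\bu+\bJ_i)&=0,\label{m2}\\
\phi_i\nabla(\mu_i+p)-\frac{\rho_i\phi_i}{\rho}\sum_k\phi_k\nabla(\mu_k+p)&=-\bff_i,\qquad \bff_i:=\sum_{k\ne i}\gamma_{ik}(\phi)(\phi_k\bJ_i-\phi_i\bJ_k),\label{m3}\\
\mu_i&=\vartheta\log\phi_i+\tmu_i,\qquad \tmu_i:=\partial_iW(\phi)-\sum_k\kappa_{ik}\Delta\phi_k,\label{m4}\\
\sum_k\phi_k=1,\qquad\sum_k\rho_k\bJ_k&=0,\qquad \rho=\rho(\phi):=\sum_k\rho_k\phi_k,\label{m5}
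\end{align}
with the boundary and initial conditions
\begin{equation}\label{m6}
\bu\cdot\bn=\bJ_i\cdot\bn=\partial_\bn\phi_i=0,\quad (S\bn+\beta\bu)_{\tan}=0\quad\text{on }\partial\Omega,\qquad(\bu,\phi)|_{t=0}=(\bu_0,\phi_0).
\end{equation}
\end{subequations}
On the torus all boundary terms are dropped. The vector $\phi=(\phi_1,\dots,\phi_N)$ of volume fractions takes values in the Gibbs simplex
\[
\G=\Big\{z\in[0,1]^N:\sum_iz_i=1\Big\}.
\]
The other unknowns are the mass-averaged velocity $\bu$, the pressure $p$, the chemical potentials $\mu_i$ and the diffusive volume fluxes $\bJ_i$. The stress is $S=2\nu(\phi)\D\bu+\lambda(\phi)(\Div\bu)\mathbf I$, where $\D\bu$ is the symmetric gradient. From \eqref{m2} and \eqref{m5} we get
\[
\pt\rho+\Div(\rho\bu)=0,\qquad\Div\Big(\bu+\sum_i\bJ_i\Big)=0.
\]
Thus $\bu$ is in general not solenoidal, unless all densities agree.

Equation \eqref{m3} is the Maxwell--Stefan law with friction coefficients $\gamma_{ik}$. Solving it for the fluxes gives a mobility matrix whose $i$-th row vanishes with $\phi_i$. For example, $\gamma_{ik}=\rho_i\rho_k/(m\rho)$ with $m>0$ gives
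\[
\rho_i\bJ_i=-m\sum_k\Big(\rho_i\phi_i\delta_{ik}-\frac{\rho_i\phi_i\,\rho_k\phi_k}{\rho}\Big)\nabla\frac{\mu_k+p}{\rho_k}.
\]
For $N=2$, set $\varphi=\phi_2-\phi_1$, $\mu=\frac12(\mu_2-\mu_1)$, $\hat p=p+\frac12(\mu_1+\mu_2)$ and $\alpha=\frac{\rho_1-\rho_2}{\rho_1+\rho_2}$. The force in \eqref{m1} becomes $-\nabla\hat p-\varphi\nabla\mu$, and \eqref{m2}--\eqref{m3} become
\begin{equation}\label{two}
\pt\varphi+\Div(\varphi\bu)=\Div\big(M\nabla(\mu+\alpha\hat p)\big),\qquad M=\frac{(\rho_1+\rho_2)^2}{4\gamma_{12}\rho^2}(1-\varphi^2).
\end{equation}
This is the two-phase model of \cite{SR,tEZ} with a degenerate mobility.

The total energy is
\[
E(\bu,\phi)=\iO\Big(\frac\rho2|\bu|^2+\vartheta\sum_i\phi_i\log\phi_i+W(\phi)+\frac12\sum_{i,k}\kappa_{ik}\nabla\phi_i\cdot\nabla\phi_k\Big).
\]
Write $\bJ_i=\sqrt{\phi_i}\,\bj_i$, with $\bj_i=0$ where $\phi_i=0$. Smooth solutions satisfy $\frac{d}{dt}E=-a(\bu,\bu)-\iO D(\phi,\bj)$, where
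\[
a(\bu,\bw)=\iO S(\phi,\D\bu):\nabla\bw+\beta\int_{\partial\Omega}\bu\cdot\bw,\qquad
D(\phi,\bj)=\frac12\sum_{i\ne k}\gamma_{ik}(\phi)\big|\sqrt{\phi_k}\,\bj_i-\sqrt{\phi_i}\,\bj_k\big|^2.
\]

\subsection{Literature review and current contribution}

Quasi-incompressible diffuse interface models go back to Lowengrub and Truskinovsky \cite{LT}; see \cite{KL} for three phases. Formulations with volume fractions were derived from mixture theory in \cite{SR,tEZ} for two phases and in \cite{tE} for $N$ phases. The framework of \cite{tEZ,tE} calls for a degenerate mobility, since an absent phase cannot carry a flux.

For models with a solenoidal, volume-averaged velocity \cite{AGG}, the existence theory is well developed. Abels, Depner and Garcke \cite{ADG} treated two phases with degenerate mobility. Abels, Garcke and Poiatti \cite{AGP} treated $N$ phases with non-degenerate mobility. Without flow, degenerate Cahn--Hilliard equations and systems were solved by Elliott and Garcke \cite{EG96,EG97}, and Maxwell--Stefan--Cahn--Hilliard systems by Huo, J\"ungel and Tzavaras \cite{HJT}. Quasi-incompressible mixtures without capillarity were studied in \cite{FLM,Druet}.

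Much less is known when capillarity and the mass-averaged velocity are both present, because the pressure then enters the diffusion law. Abels \cite{Ab09} obtained weak solutions for two phases with a gradient energy of $p$-Laplacian type; local strong solutions are constructed in \cite{Ab12}. Fei, Fei, Han and Liu \cite{FFHL} used instead $(-\Delta)^s$ with $s>\frac32$. They observed that a suitable multiplier in the momentum equation turns the capillary force into a damping term for the order parameter \cite[Lemma 4.5]{FFHL}. Fei, Fei, Liu and Wu \cite{FFLW} combined this observation with the Bresch--Desjardins entropy \cite{BDL} and removed the spatial regularization. Their theorem is the closest to ours. It concerns two phases on $\mathbb T^3$, constant mobility, the stress $S=\rho\D\bu$, and potentials that blow up at least like $(1-\varphi^2)^{-3/2}$. Logarithmic potentials have been handled when the Navier--Stokes equations are replaced by a quasi-stationary Stokes system \cite{AGW} or by Darcy's law \cite{HS}.

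In \cite{Ab09,FFHL,FFLW} the mobility is non-degenerate, so the energy controls $\nabla(\mu+\alpha\hat p)$ in the whole domain. This is the source of the information on the pressure and of the time compactness of the velocity. With a degenerate mobility it is lost in the pure phases. To our knowledge, global weak solutions of the Navier--Stokes/Cahn--Hilliard system with mass-averaged velocity and unmatched densities have not been constructed for a degenerate mobility, nor for more than two phases. We construct them for every $N$ and all densities. The viscosities need not satisfy any algebraic relation.

\subsection{Main results and ideas}

\begin{assumption}\label{ass}
We have $W\in C^2(\R^N)$, $\vartheta\ge0$ and $\beta\ge0$. The constant matrix $(\kappa_{ik})$ is symmetric and positive definite on $\{\xi\in\R^N:\sum_i\xi_i=0\}$. The functions $\gamma_{ik}=\gamma_{ki}$, $\nu$ and $\lambda$ are Lipschitz on $\G$, with $\gamma_{ik}>0$, $\nu>0$ and $2\nu+d\lambda\ge0$. If $d=2$, the last inequality is strict.
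\end{assumption}

We eliminate the pressure from the weak formulation. Let $\mathbf a=\pt\bu+(\bu\cdot\nabla)\bu-\rho^{-1}\Div S$. By \eqref{m1}, the law \eqref{m3} says that
\begin{equation}\label{balance}
\nabla(\mu_i+p)+\rho_i\mathbf a+\frac{\bff_i}{\phi_i}=0\qquad\text{in }\{\phi_i>0\}.
\end{equation}
Put $\bg_i=\bff_i+\vartheta\nabla\phi_i$. Subtracting two of these equations gives
\begin{equation}\label{pair}
\nabla(\tmu_i-\tmu_k)+(\rho_i-\rho_k)\mathbf a+\frac{\bg_i}{\phi_i}-\frac{\bg_k}{\phi_k}=0\qquad\text{in }\{\phi_i\phi_k>0\}.
\end{equation}
No information is lost. Indeed, if \eqref{pair} holds, the vectors $\nabla\mu_i+\rho_i\mathbf a+\bff_i/\phi_i$ agree for all phases present at a point. Their average with weights $\phi_i$ equals $-\nabla p$, by \eqref{m1} and $\sum_i\bff_i=0$. This is \eqref{balance}.

As in the theory of thin films \cite{BF}, we test \eqref{pair} on the positivity set. Let $\cT$ be the space of fields $\Theta\in L^\infty(Q_T)^d$ with compact support in $\Omega\times[0,T)$ such that $\nabla\Theta\in L^2(Q_T)$ and $\pt\Theta\in L^{3/2}(Q_T)$. Set
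\[
\cT_{ik}(\phi)=\big\{\Theta\in\cT:\ \Theta=0\text{ a.e.\ in }\{\min(\phi_i,\phi_k)<\eta\}\text{ for some }\eta>0\big\}.
\]
The weak form of $\iQ\mathbf a\cdot\Theta$ is
\[
\cI(\Theta)=\iQ\Big(-\bu\cdot\pt\Theta+(\bu\cdot\nabla)\bu\cdot\Theta+S:\nabla\frac\Theta\rho\Big)-\iO\bu_0\cdot\Theta(0).
\]
We also write $\bV=\{\bw\in H^1(\Omega)^d:\bw\cdot\bn=0\}$ and $H^2_\bn=\{g\in H^2(\Omega):\partial_\bn g=0\}$.

\begin{definition}\label{def}
Let $\bu_0\in L^2(\Omega)^d$ and $\phi_0\in H^1(\Omega;\G)$. A triple $(\bu,\phi,\bJ)$ is a weak solution of \eqref{model} on $(0,T)$ if the following hold.
\begin{enumerate}
\item We have $\phi\in\G$ and $\sum_i\rho_i\bJ_i=0$ a.e., and
\begin{gather*}
\bu\in L^\infty(0,T;L^2)\cap L^2(0,T;\bV),\qquad\bJ_i=\sqrt{\phi_i}\,\bj_i\ \text{ with }\ \bj_i\in L^2(Q_T),\\
\phi\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2_\bn).
\end{gather*}
\item For all $i$ and all $g\in C_c^\infty(\overline\Omega\times[0,T))$,
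\begin{equation}\label{w1}
\iQ\big(\phi_i\pt g+(\phi_i\bu+\bJ_i)\cdot\nabla g\big)+\iO\phi_{0,i}\,g(0)=0.
\end{equation}
\item For all $\bw\in C_c^\infty(\overline\Omega\times[0,T))^d$ with $\Div\bw=0$ and $\bw\cdot\bn=0$,
\begin{equation}\label{w2}
\iQ\Big(-\rho\bu\cdot\pt\bw-\rho\bu\otimes\bu:\nabla\bw+\sum_{i,k}\kappa_{ik}\Delta\phi_k\nabla\phi_i\cdot\bw\Big)+\int_0^Ta(\bu,\bw)=\iO\rho(\phi_0)\bu_0\cdot\bw(0).
\end{equation}
\item For all $i\ne k$ and all $\Theta\in\cT_{ik}(\phi)$,
\begin{equation}\label{w3}
\iQ\Big(\Big(\frac{\bg_i}{\phi_i}-\frac{\bg_k}{\phi_k}\Big)\cdot\Theta-(\tmu_i-\tmu_k)\Div\Theta\Big)+(\rho_i-\rho_k)\,\cI(\Theta)=0.
\end{equation}
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{w4}
E(\bu(t),\phi(t))+\int_0^t\Big(a(\bu,\bu)+\iO D(\phi,\bj)\Big)\le E(\bu_0,\phi_0).
\end{equation}
\end{enumerate}
\end{definition}

As usual, \eqref{w2} yields a distribution $p$ for which \eqref{m1} holds. Our first result is the following.

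\begin{theorem}\label{thm:main}
Let $N\ge2$, $d\in\{2,3\}$ and $\rho_1,\dots,\rho_N>0$, and let Assumption \ref{ass} hold. For every $T>0$, $\bu_0\in L^2(\Omega)^d$ and $\phi_0\in H^1(\Omega;\G)$, problem \eqref{model} has a weak solution. It satisfies
\begin{equation}\label{H2}
\|\phi\|_{L^2(0,T;H^2)}+\sum_i\big\|\nabla\sqrt{\phi_i}\big\|_{L^4(Q_T)}\le C.
\end{equation}
The constant depends only on $T$, $\Omega$, the data of Assumption \ref{ass}, an upper bound for $E(\bu_0,\phi_0)$, and positive upper and lower bounds for the $\rho_i$.
\end{theorem}

The class $\cT_{ik}(\phi)$ depends on the solution. The next statement shows that it is large enough.

\begin{proposition}\label{prop:large}
Let $(\bu,\phi,\bJ)$ be a weak solution, $i\ne k$, and $\theta\in C_c^\infty(\Omega\times[0,T))^d$.
\begin{enumerate}
\item[(a)] Let $\psi\in C^1(\R^N)$ vanish on $\{\min(z_i,z_k)\le2\eta\}$ for some $\eta>0$. Then $\psi(\phi)\theta$ is the limit in $L^2(0,T;H^1)$ of uniformly bounded fields in $\cT_{ik}(\phi)$ that vanish on $\{\min(\phi_i,\phi_k)<\eta\}$. In particular, $\bu$ and $\phi$ determine $\bJ$ through \eqref{w3}.
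\item[(b)] If $N=2$ or $\rho_i=\rho_k$, then \eqref{w3} holds for $\Theta=\phi_i\phi_k\theta$. The term $\cI$ is absent when $\rho_i=\rho_k$.
\item[(c)] Let $Z_0$ be the set of points at which all phases present in $\phi_0$ have the same density. Suppose that $\bu_0$ is the sum of a solenoidal field tangent to $\partial\Omega$ and an $L^2$ field vanishing on $Z_0$. Then $(\bu(t),\phi(t))\to(\bu_0,\phi_0)$ in $L^2\times H^1$ as $t\to0$ outside a null set.
\end{enumerate}
\end{proposition}

The condition in (c) is the natural one, since $\sum_i\bJ_i$ vanishes wherever only one density is present.

\begin{remark}\rm
The estimate \eqref{H2} adapts the idea of \cite{FFHL}. Multiply \eqref{balance} by $\nabla\phi_i$ and sum over $i$. The pressure drops out because $\sum_i\nabla\phi_i=0$, and we find
\[
\sum_i\iO\nabla\mu_i\cdot\nabla\phi_i=-\iO\mathbf a\cdot\nabla\rho-\sum_i\iO\frac{\bff_i\cdot\nabla\phi_i}{\phi_i}.
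\]
The left-hand side controls $\|\Delta\phi\|_{L^2}^2$. The first term on the right is the momentum equation tested with $\nabla\log\rho$, the multiplier of \cite{BDL,FFLW}. We estimate its viscous part instead of cancelling it, which is why no relation between $\nu$ and $\lambda$ is needed. The last term is controlled by the friction and by an inequality of Lions and Villani \cite{LV}. For $\bu=0$, an $H^2$ bound of this kind is in \cite{HJT}.
\end{remark}

\begin{remark}\rm
For $N\ge3$ there is a second obstacle. In general we only know that $\pt\phi\in L^2(0,T;H^{-1})$. Testing $\pt\bu$ with $\psi(\phi)\theta$ then produces the products $(\bJ_i\cdot\nabla)\bu$, in which both factors converge only weakly. We avoid them with Lemma \ref{lem:cutoff}. It shows that \eqref{H2} makes $\phi$ uniformly close to its mollification outside a set that can be cut off at small cost in $\cT$. This is a quantitative form of quasi-continuity, in the spirit of parabolic capacity \cite{Pierre}. The same lemma gives the compactness of $\bu$.
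\end{remark}

\begin{remark}\rm
The field $\nabla\log\rho$ is tangent to $\partial\Omega$ but does not vanish there. For this reason the no-slip condition is not covered. We also make no claim of uniqueness.
\end{remark}

Our second result describes the dependence on the densities. It includes the incompressible limit on arbitrary time intervals.

\begin{theorem}\label{thm:limit}
Let $\rho_i^n\to\rho_i>0$ and $(\bu_0^n,\phi_0^n)\to(\bu_0,\phi_0)$ in $L^2\times H^1$. Let $(\bu^n,\phi^n,\bJ^n)$ be corresponding solutions from Theorem \ref{thm:main}. Along a subsequence,
\begin{equation}\label{conv}
\bu^n\to\bu\ \text{ in }L^2(Q_T),\qquad\phi^n\to\phi\ \text{ in }C([0,T];L^2)\cap L^2(0,T;H^1),\qquad\bJ^n\rightharpoonup\bJ\ \text{ in }L^2(Q_T),
\end{equation}
where $(\bu,\phi,\bJ)$ is a weak solution for the densities $\rho_i$ and the data $(\bu_0,\phi_0)$. If all $\rho_i$ equal $1$, the limit solves the $N$-phase model H \eqref{modelH}, and
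\[
\|\Div\bu^n\|_{L^2(0,T;H^{-1})}\le C\max_i|\rho_i^n-1|.
\]
\end{theorem}

\subsection{Outline}
Section \ref{sec:pre} collects notation and standard facts. Section \ref{sec:app} solves an approximate problem by a Galerkin method. Section \ref{sec:ex} contains the $H^2$ estimate, the compactness argument, and the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:large}. Theorem \ref{thm:limit} is proved in Section \ref{sec:lim}. The appendix contains two integral inequalities and the cut-off lemma.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_r$ for the norm of $L^r(Q_T)$, and $\kappa\xi\cdot\xi=\sum_{i,k}\kappa_{ik}\xi_i\xi_k$. For a vector field $\bw$ we put $\bw\one=(\bw,\dots,\bw)$, with $N$ entries. The operator $\PP$ is the orthogonal projection of $L^2(\Omega)^d$ onto the closure of the smooth solenoidal fields tangent to $\partial\Omega$. Its kernel is $\nabla H^1(\Omega)$.

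We use the following standard facts.
\begin{itemize}
\item For $g\in H^2_\bn$ we have $\|g\|_{H^2}\le C(\|\Delta g\|_{L^2}+\|g\|_{L^2})$. Multiplication by an $H^2$ function is continuous on $\bV$. Smooth tangential fields are dense in $\bV$.
\item Korn's inequality, in its trace-free form if $d=3$ \cite[Chapter 10]{FN}, and Assumption \ref{ass} give $\|\bw\|_{H^1}^2\le C(a(\bw,\bw)+\|\bw\|_{L^2}^2)$.
\item $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ embeds into $L^{10/3}(Q_T)$.
\item A set that is bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, with time derivatives bounded in $L^2(0,T;(H^1)')$, is relatively compact in $C([0,T];L^2)\cap L^2(0,T;H^1)$ \cite[Corollary 4]{Simon}.
\end{itemize}

If $\phi\in\G$, $\bJ_i=\sqrt{\phi_i}\,\bj_i$ and $\sum_i\rho_i\bJ_i=0$, then
\begin{equation}\label{fric}
\sum_i\bff_i=0,\qquad|\bff_i|\le C\sqrt{\phi_i}\,|\bj|,\qquad|\bj|^2\le C\,D(\phi,\bj),\qquad D(\phi,\bj)=\sum_{\phi_i>0}\frac{\bff_i\cdot\bJ_i}{\phi_i}.
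\end{equation}
Only the third relation needs comment. For the phases present put $\bv_i=\bJ_i/\phi_i$ and $y_i=\rho_i\phi_i/\rho$. Then $\sum_ky_k=1$ and $\sum_ky_k\bv_k=0$. Hence $\phi_i|\bv_i|^2\le\sum_k\phi_iy_k|\bv_i-\bv_k|^2\le CD$.

Suppose that $\phi^n\to\phi$ a.e.\ and $\bj^n\rightharpoonup\bj$ in $L^2(Q_T)$. Then $\bJ^n$ and $\bff^n$ converge weakly to the corresponding expressions in $(\phi,\bj)$, and $\iQ D$ is lower semicontinuous. Resetting $\bj_i$ to zero on $\{\phi_i=0\}$ does not change $\bJ$ and does not increase $D$. We always do so.

\section{Approximate Problem and Galerkin Scheme}\label{sec:app}

Fix $\eps\in(0,1)$. Let $\phi_0^\eps$ be the Neumann heat flow at time $\eps$ of $(1-\eps)\phi_0+\frac\eps N(1,\dots,1)$. It is smooth, takes values in $\G$, and has components at least $\eps/N$. Choose $\bu_0^\eps\in C_c^\infty(\Omega)^d$ with $\bu_0^\eps\to\bu_0$ in $L^2$. Since $\phi_0^\eps\to\phi_0$ in $H^1$, we may assume that $E(\bu_0^\eps,\phi_0^\eps)\le E(\bu_0,\phi_0)+1$. From now on $C$ denotes constants with the dependence stated in Theorem \ref{thm:main}.

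We add diffusion to the mass balances, as in \cite{FNP}, and a small drag to the momentum equation. We also relax the volume constraint, so that the pressure becomes a function. The mass balances read
\begin{equation}\label{a1}
\pt\phi_i+\Div(\phi_i\bu+\bJ_i)=\eps\Delta\phi_i+\sigma\phi_i,\qquad\sigma=\Div\Big(\bu+\sum_k\bJ_k\Big),
\end{equation}
with the conditions \eqref{m6}. Consequently
\begin{equation}\label{aR}
\pt\rho+\Div(\rho\bu)=R:=\eps\Delta\rho+\sigma\rho.
\end{equation}
For $\theta=(\theta_1,\dots,\theta_N)\in\bV^N$ put
\[
\cA(\theta)=\sum_i\iO\big(\bg_i\cdot\theta_i-(\tmu_i+p)\Div(\phi_i\theta_i)\big).
\]
Formally this is $\sum_i\iO(\bff_i+\phi_i\nabla(\mu_i+p))\cdot\theta_i$. The Maxwell--Stefan law takes the form
\begin{equation}\label{a2}
\cA(\theta)=\cA(\bw\one),\quad\bw=\frac1\rho\sum_i\rho_i\phi_i\theta_i,\qquad\text{for a.e.\ $t$ and all }\theta\in\bV^N.
\end{equation}
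Let $\cY$ be the space of fields $\bw\in L^2(0,T;\bV)\cap L^4(Q_T)$ that vanish near $t=T$ and satisfy $\pt\bw\in L^{4/3}(Q_T)$. With $\br=(\eps|\bu|^2-\frac R2)\bu$, the momentum equation is, for all $\bw\in\cY$,
\begin{equation}\label{a3}
\iQ\big(-\rho\bu\cdot\pt\bw-\rho\bu\otimes\bu:\nabla\bw+\br\cdot\bw\big)+\int_0^T\big(a(\bu,\bw)+\cA(\bw\one)\big)=\iO\rho(\phi_0^\eps)\bu_0^\eps\cdot\bw(0).
\end{equation}

\begin{theorem}\label{thm:app}
There are $(\bu,\phi,\bJ)$ as in Definition \ref{def}(1) and $\sigma,p\in L^2(Q_T)$ with the following properties. They satisfy \eqref{a1} in the weak sense with $\phi(0)=\phi_0^\eps$, as well as \eqref{a2} and \eqref{a3}. The inequality \eqref{w4} holds with right-hand side $E(\bu_0^\eps,\phi_0^\eps)+C\eps$. Moreover,
\begin{equation}\label{bounds}
\begin{aligned}
&\|\bu\|_{L^\infty(0,T;L^2)}+\|\bu\|_{L^2(0,T;H^1)}+\|\phi\|_{L^\infty(0,T;H^1)}+\|\bj\|_2\\
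&\qquad+\eps^{1/4}\|\bu\|_4+\eps^{1/2}\|\phi\|_{L^2(0,T;H^2)}+\eps^{-1/2}\|\sigma\|_2\le C.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
\underline{Step 1: the Galerkin system.} Let $\bw_1,\bw_2,\dots$ be smooth tangential fields whose span is dense in $\bV$, and let $X_n$ be the span of the first $n$. For $\xi\in\bV^N$ put
\[
(\Pi\xi)_i=\rho\xi_i-\sum_k\rho_k\phi_k\xi_k,\qquad\text{so that}\qquad\sum_i\rho_i\phi_i(\Pi\xi)_i=0.
\]
We look for $\phi$, $\bu(t)\in X_n$ and $\bb(t)\in X_n^N$, and we set
\[
\bJ_i=\phi_i(\Pi\bb)_i,\qquad p=-\frac\sigma\eps-\sum_i\phi_i\mu_i.
\]
The equations are \eqref{a1} and, for all $\bw\in X_n$ and $\xi\in X_n^N$,
\begin{align}
\iO\Big(\rho\pt\bu+\rho(\bu\cdot\nabla)\bu+\Big(\frac R2+\eps|\bu|^2\Big)\bu\Big)\cdot\bw+a(\bu,\bw)+\cA(\bw\one)&=0,\label{g1}\\
\frac1n\iO\pt\bb\cdot\xi+\cA(\Pi\xi)&=0.\label{g2}
\end{align}
Initially $\phi=\phi_0^\eps$, $\bb=0$, and $\bu$ is the $L^2$ projection of $\bu_0^\eps$ onto $X_n$.

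Extend $\gamma_{ik},\nu,\lambda$ to Lipschitz functions on $\R^N$. The Neumann Laplacian generates an analytic semigroup on $W^{1,4}(\Omega)$. Its fractional domain of order $\frac12$ is the space $W^{2,4}_\bn\subset C^1(\overline\Omega)$ of $W^{2,4}$ functions with zero normal derivative. On the open subset of $(W^{2,4}_\bn)^N\times X_n\times X_n^N$ where all $\phi_i$ are positive, the mass matrix in \eqref{g1} is invertible. There the remaining terms define a locally Lipschitz map into $(W^{1,4})^N\times X_n\times X_n^N$. The theory of semilinear parabolic equations \cite[Section 3.3]{Henry} therefore gives a unique maximal solution. The sum $s=\sum_i\phi_i$ solves $\pt s=\eps\Delta s+\sigma(s-1)$. Hence $s=1$ and $\phi\in\G$.

\underline{Step 2: energy estimate.} Take $\bw=\bu$ and $\xi=\bb$, and put $\bu_i=\bu+(\Pi\bb)_i$. Then $\phi_i\bu_i=\phi_i\bu+\bJ_i$. By \eqref{fric}, the definition of $p$ and \eqref{a1},
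\[
\cA(\bu_1,\dots,\bu_N)=\iO\Big(D-\sum_i\mu_i\Div(\phi_i\bu_i)-p\sigma\Big)=\iO\Big(D+\frac{\sigma^2}\eps+\sum_i\mu_i(\pt\phi_i-\eps\Delta\phi_i)\Big).
\]
Using \eqref{aR} for the kinetic energy, we obtain
\begin{align*}
&\frac d{dt}\Big(E+\frac1{2n}\|\bb\|_{L^2}^2\Big)+a(\bu,\bu)+\iO\Big(D+\frac{\sigma^2}\eps+\eps|\bu|^4+\eps\kappa\Delta\phi\cdot\Delta\phi+\eps\vartheta\sum_i\frac{|\nabla\phi_i|^2}{\phi_i}\Big)\\
&\qquad=-\eps\iO\sum_{i,k}\partial_i\partial_kW(\phi)\nabla\phi_i\cdot\nabla\phi_k\le C\eps\|\nabla\phi\|_{L^2}^2.
\end{align*}
Gr\"onwall's lemma, Korn's inequality and \eqref{fric} give \eqref{bounds} and the energy inequality. They also bound $n^{-1/2}\bb$ in $L^\infty(0,T;L^2)$.

For fixed $n$, the fields $\bu$ and $\bb$ thus stay bounded together with their spatial derivatives. Hence $|\pt\phi-\eps\Delta\phi|\le C_n(1+|\nabla\phi|)$. The smoothing estimates of the heat semigroup bound $\phi$ first in $C^1$ and then in $W^{2,4}$. The function $\phi_i$ solves
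\[
\pt\phi_i+\bu_i\cdot\nabla\phi_i+(\Div\bu_i-\sigma)\phi_i=\eps\Delta\phi_i,
\]
so the maximum principle keeps it away from zero. The solution therefore exists on $[0,T]$.

\underline{Step 3: the limit $n\to\infty$.} The bounds in this step may depend on $\eps$. By \eqref{a1}, $\pt\phi^n$ is bounded in $L^2(0,T;(H^1)')$. Along a subsequence, $\phi^n\to\phi$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and a.e. The sequences $\bu^n$, $\nabla\bu^n$, $\bj^n$, $\sigma^n$, $R^n$, $\tmu^n$ and $p^n$ converge weakly in $L^2(Q_T)$.

By \eqref{aR}, equation \eqref{g1} has the conservative form \eqref{a3}. For each $l$, the derivative of $t\mapsto\iO\rho^n\bu^n\cdot\bw_l$ is bounded in $L^{4/3}(0,T)$. Hence $\rho^n\bu^n\to\rho\bu$ in $C([0,T];(H^1)')$. Pairing with $\bu^n$ gives $\iQ\rho^n|\bu^n|^2\to\iQ\rho|\bu|^2$. So $\bu^n\to\bu$ in $L^r(Q_T)$ for $r<4$.

We can now pass to the limit in \eqref{a1}, \eqref{g1} and \eqref{g2} for test functions $\chi(t)\bw_l$. In $\cA$, the weakly convergent factors $\tmu_i^n+p^n$ multiply divergences that converge strongly in $L^2(Q_T)$. The first term of \eqref{g2} tends to zero after an integration by parts in time. The bounds and the energy inequality persist by lower semicontinuity.

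For a.e.\ $t$ we have $\phi(t)\in H^2$, so $\cA$ and $\Pi$ are continuous on $\bV^N$. Thus $\cA(\Pi\xi)=0$ for all $\xi\in\bV^N$. For $\theta$ and $\bw$ as in \eqref{a2} we have $\theta-\bw\one=\Pi(\theta/\rho)$, which proves \eqref{a2}.

Finally, $\nabla\phi\in L^4(Q_T)$ by Lemma \ref{lem:LV}. Hence $\rho\bu\otimes\bu$, $\tmu_i$ and $p$ lie in $L^2(Q_T)$, while $\br$ and $\tmu_i\nabla\phi_i$ lie in $L^{4/3}(Q_T)$. Every term of \eqref{a3} is therefore continuous in $\bw\in\cY$. Mollification in time and density extend \eqref{a3} to $\cY$.
\end{proof}

\section{Existence of Weak Solutions: Proof of Theorem \ref{thm:main}}\label{sec:ex}

\subsection{Estimates uniform in $\eps$}
Let $(\bu,\phi,\bJ)$ be the solution from Theorem \ref{thm:app}. By \eqref{bounds} and Lemma \ref{lem:LV},
\begin{equation}\label{small}
\|R\|_2\le C\eps^{1/2},\qquad\|\bu\|_4+\|\nabla\phi\|_4\le C\eps^{-1/4}.
\end{equation}
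In particular $\pt\rho=R-\rho\Div\bu-\bu\cdot\nabla\rho\in L^2(Q_T)$. It follows that $\bW/\rho\in\cY$ whenever $\bW\in\cY$. Insert $\bw=\bW/\rho$ in \eqref{a3}, integrate the convective term by parts, and use \eqref{aR}. With $\br'=\rho^{-1}(\eps|\bu|^2+\frac R2)\bu$ we obtain
\begin{equation}\label{vel}
\iQ\big(-\bu\cdot\pt\bW+(\bu\cdot\nabla)\bu\cdot\bW+\br'\cdot\bW\big)+\int_0^T\Big(a\Big(\bu,\frac\bW\rho\Big)+\cA\Big(\frac\bW\rho\one\Big)\Big)=\iO\bu_0^\eps\cdot\bW(0).
\end{equation}

The next lemma expresses the damping effect of the capillary force.

\begin{lemma}\label{lem:H2}
The bound \eqref{H2} holds with a constant independent of $\eps$.
\end{lemma}

\begin{proof}
\underline{Step 1: the diffusion law.} Fix a time at which \eqref{a2} holds and $\phi_i\in H^2_\bn$ for all $i$. For $\delta>0$ take $\theta_i^\delta=\nabla\phi_i/(\phi_i+\delta)\in\bV$. Then
\[
\nabla(\phi_i\theta_i^\delta)=\frac{\phi_i}{\phi_i+\delta}\nabla^2\phi_i+\frac{\delta}{(\phi_i+\delta)^2}\nabla\phi_i\otimes\nabla\phi_i.
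\]
Both $\nabla\phi_i$ and $\nabla^2\phi_i$ vanish a.e.\ on $\{\phi_i=0\}$. On $\{\phi_i>0\}$ the last term is bounded by $|\nabla\phi_i|^2/\phi_i$, which is square integrable by Lemma \ref{lem:LV}. By dominated convergence, $\phi_i\theta_i^\delta\to\nabla\phi_i$ in $H^1$ as $\delta\to0$. The field $\bw$ in \eqref{a2} therefore tends to $\nabla\log\rho$ in $\bV$. Since $\sum_i\Delta\phi_i=0$, the pressure disappears from $\cA(\theta^\delta)$ in the limit. We get
\[
\cA\big((\nabla\log\rho)\one\big)=\iO\Big(\kappa\Delta\phi\cdot\Delta\phi+\sum_{i,k}\partial_i\partial_kW\,\nabla\phi_i\cdot\nabla\phi_k\Big)+\sum_i\int_{\{\phi_i>0\}}\frac{\vartheta|\nabla\phi_i|^2+\bff_i\cdot\nabla\phi_i}{\phi_i}.
\]
By \eqref{fric} and Lemma \ref{lem:LV}, the terms containing $\bff_i$ are bounded by $C\|\bj\|_{L^2}(1+\|\Delta\phi\|_{L^2})^{1/2}$. Hence, for some $c>0$,
\begin{equation}\label{low}
\cA\big((\nabla\log\rho)\one\big)\ge c\|\Delta\phi\|_{L^2}^2-C\big(1+\|\bj\|_{L^2}^2\big).
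\end{equation}

\underline{Step 2: the momentum equation.} Let $\chi\in C_c^\infty(0,T)$ satisfy $0\le\chi\le1$ and $\int|\chi'|\le2$. Let $\rho_h$ be a mollification of $\rho$ in time, and take $\bW=\chi\nabla\rho_h$ in \eqref{vel}. Since $\bu\cdot\bn=0$,
\[
-\iQ\chi\,\bu\cdot\nabla\pt\rho_h=\iQ\chi\,\Div\bu\;\pt\rho_h.
\]
As $h\to0$, we have $\pt\rho_h\to\pt\rho$ in $L^2$ and $\nabla\rho_h\to\nabla\rho$ in $L^2(0,T;\bV)\cap L^4$ on the support of $\chi$. Substituting \eqref{aR} for $\pt\rho$ gives
\begin{align*}
\int_0^T\chi\,\cA\big((\nabla\log\rho)\one\big)
&=\iQ\chi'\,\bu\cdot\nabla\rho-\iQ\chi\big((\bu\cdot\nabla)\bu-\bu\Div\bu\big)\cdot\nabla\rho\\
&\quad+\iQ\chi\big(\rho(\Div\bu)^2-R\Div\bu\big)-\iQ\chi\,\br'\cdot\nabla\rho-\int_0^T\chi\,a(\bu,\nabla\log\rho)\\
&=:I_1+\dots+I_5.
\end{align*}
The terms $I_1$ and $I_3$ are bounded by \eqref{bounds} and \eqref{small}. Lemma \ref{lem:null} gives $|I_2|\le C\|\bu\|^2_{L^2(0,T;H^1)}\le C$. By \eqref{small},
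\[
|I_4|\le C\big(\eps\|\bu\|_4^3+\|R\|_2\|\bu\|_4\big)\|\nabla\rho\|_4\le C.
\]
Lemma \ref{lem:LV} gives $\|\nabla\log\rho\|_{H^1}\le C(1+\|\Delta\phi\|_{L^2})$. Therefore
\[
|I_5|\le\frac c2\int_0^T\chi\|\Delta\phi\|_{L^2}^2+C.
\]
Together with \eqref{low}, this yields $\int_0^T\chi\|\Delta\phi\|_{L^2}^2\le C$. We let $\chi$ increase to $1$ and apply Lemma \ref{lem:LV} once more.
\end{proof}

We say that $(\bu,\phi,\bJ)$ is a \emph{weak solution with error $\delta\ge0$} if it satisfies Definition \ref{def} with the following changes.
\begin{itemize}
\item The term $\iQ(s_ig-\be_i\cdot\nabla g)$ is added to the left of \eqref{w1}, with $\|s_i\|_2+\|\be_i\|_2\le\delta$.
\item The term $\iQ\br\cdot\bw$ is added to the left of \eqref{w2}, and $\iQ\br'\cdot\Theta$ is added to $\cI(\Theta)$, with $\|\br\|_1+\|\br'\|_1\le\delta$.
\item The number $\delta$ is added to the right of \eqref{w4}.
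\end{itemize}

\begin{lemma}\label{lem:err}
The solution from Theorem \ref{thm:app} is a weak solution with data $(\bu_0^\eps,\phi_0^\eps)$ and error $C\eps^{1/2}$.
\end{lemma}

\begin{proof}
For \eqref{w1} take $s_i=\sigma\phi_i$ and $\be_i=\eps\nabla\phi_i$. The bound on $\br$ and $\br'$ follows from \eqref{small} and the uniform bound for $\bu$ in $L^{10/3}(Q_T)$. If $\Div\bw=0$, then $\sum_i\bg_i=0$ gives
\[
\cA(\bw\one)=-\sum_i\iO\tmu_i\nabla\phi_i\cdot\bw=\sum_{i,k}\iO\kappa_{ik}\Delta\phi_k\nabla\phi_i\cdot\bw.
\]
So \eqref{w2} follows from \eqref{a3}.

Let $\Theta\in\cT_{ik}(\phi)$. In \eqref{a2} take $\theta_i=\Theta/\phi_i$, $\theta_k=-\Theta/\phi_k$, and all other components zero. These fields lie in $\bV$ for a.e.\ $t$. The pressure cancels, and we find
\[
\iO\Big(\Big(\frac{\bg_i}{\phi_i}-\frac{\bg_k}{\phi_k}\Big)\cdot\Theta-(\tmu_i-\tmu_k)\Div\Theta\Big)=(\rho_i-\rho_k)\,\cA\Big(\frac\Theta\rho\one\Big).
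\]
Since $\Theta\in\cY$, equation \eqref{vel} with $\bW=\Theta$ gives \eqref{w3}.
\end{proof}

\subsection{Compactness}
The following proposition serves for both main theorems.

\begin{proposition}\label{prop:comp}
Let $\rho_i^n\to\rho_i>0$ and $(\bu_0^n,\phi_0^n)\to(\bu_0,\phi_0)$ in $L^2\times H^1$. Let $(\bu^n,\phi^n,\bJ^n)$ be weak solutions for these densities and data, with errors $\delta_n\to0$. Assume that $\phi^n$ is bounded in $L^2(0,T;H^2)$. Then a subsequence converges as in \eqref{conv} to a weak solution for the limiting densities and data.
\end{proposition}

\begin{proof}
The energy inequality bounds $\bu^n$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, $\phi^n$ in $L^\infty(0,T;H^1)$, and $\bj^n$ in $L^2(Q_T)$. Along a subsequence, $\phi^n$ converges as in \eqref{conv} and a.e. The sequences $\bu^n$, $\nabla\bu^n$, $\bj^n$, $\bg^n$, $\tmu^n$ and $S^n$ converge weakly in $L^2(Q_T)$ to the corresponding limit quantities. Hence \eqref{w1} holds in the limit.

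By \eqref{w1} and Lemma \ref{lem:LV}, the functions $\phi^n$ and $\phi$ satisfy the hypotheses of Lemma \ref{lem:cutoff} with a common constant $A$. We denote their mollifications by $\phi^{n,(l)}$ and $\phi^{(l)}$, and their cut-off functions by $\zeta_l^n$ and $\zeta_l$. Constants in this proof are independent of $n$.

\underline{Step 1: the velocity where two densities are present.} Suppose that $\rho_i\ne\rho_k$. We claim that $\bu^n\to\bu$ in measure on $\{\phi_i\phi_k>0\}$.

Fix $\eta>0$, $\chi\in C_c^\infty(\Omega)$, and $\psi\in C^1(\R^N)$ vanishing on $\{\min(z_i,z_k)\le2\eta\}$. Put
\[
\chi_n=\chi\,\psi\big(\phi^{n,(l)}\big)(1-\zeta_l^n).
\]
If $l$ is large, \eqref{c1} shows that $\chi_n=0$ a.e.\ on $\{\min(\phi_i^n,\phi_k^n)<\eta\}$ for all $n$. For fixed $l$, the functions $\chi_n$, $\nabla\chi_n$ and $\pt\chi_n$ are bounded in $L^\infty(Q_T)$, $L^2(Q_T)$ and $L^{3/2}(Q_T)$, respectively.

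Take $\Theta=\chi_n\theta$ in \eqref{w3}, where $\theta$ is smooth and compactly supported in $(0,T)$. The difference $|\rho_i^n-\rho_k^n|$ stays away from zero for large $n$, and $\bu^n$ is bounded in $L^3(Q_T)$. Hence
\[
\Big|\iQ\chi_n\bu^n\cdot\pt\theta\Big|\le C_l\|\theta\|_{L^\infty(0,T;C^1)}.
\]
In addition, $\nabla(\chi_n\bu^n)$ is bounded in $L^1(Q_T)$. The spatial mollification of $\chi_n\bu^n$ at a fixed scale $r$ is therefore bounded in $BV(Q_T)$. It differs from $\chi_n\bu^n$ by at most $C_lr$ in $L^1(Q_T)$. So $(\chi_n\bu^n)_n$ is relatively compact in $L^1(Q_T)$.

By \eqref{c1} and \eqref{c2},
\[
\|\chi_n\bu^n-\chi\psi(\phi^n)\bu^n\|_1\le C2^{-l/24}
\]
uniformly in $n$. Thus $\chi\psi(\phi^n)\bu^n$ is also relatively compact in $L^1(Q_T)$. Its weak limit is $\chi\psi(\phi)\bu$, so $\chi\psi(\phi)(\bu^n-\bu)\to0$ in $L^1(Q_T)$. The claim follows because $\eta$, $\chi$ and $\psi$ are arbitrary.

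\underline{Step 2: the velocity in all of $Q_T$.} Put $\bv^n=\bu^n+\sum_i\bJ_i^n$ and $c_i^n=(\rho^n-\rho_i^n)\sqrt{\phi_i^n}$. Define $\bv$ and $c_i$ in the same way from the limit. Since $\sum_i\rho_i^n\bJ_i^n=0$,
\begin{equation}\label{split}
\iQ\rho^n|\bu^n|^2=\iQ\rho^n\bu^n\cdot\bv^n-\sum_i\iQ c_i^n\bu^n\cdot\bj_i^n.
\end{equation}
At a point where $c_i\ne0$, there is an index $k$ with $\rho_k\ne\rho_i$ and $\phi_i\phi_k>0$. So $c_i^n\bu^n\to c_i\bu$ in measure: by Step 1 on $\{c_i\ne0\}$, and because $c_i^n\to0$ elsewhere. The bound in $L^{10/3}(Q_T)$ upgrades this to convergence in $L^2(Q_T)$. The last term of \eqref{split} therefore converges to its expected limit.

Summing \eqref{w1} over $i$ gives $\|\bv^n-\PP\bv^n\|_2\le C\delta_n$. Next, $\rho^n\bu^n$ is bounded in $L^2(0,T;W^{1,3/2})$, and $W^{1,3/2}$ is compactly embedded in $L^2$. By \eqref{w2}, for every smooth solenoidal tangential field $\bw$, the functions $t\mapsto\iO\rho^n\bu^n\cdot\bw$ are bounded in $W^{1,1}(0,T)$. They therefore converge in $L^2(0,T)$. For each $\varsigma>0$, compactness provides finitely many such fields $\bw_m$ with
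\[
\|\PP\mathbf m\|_{L^2}\le\varsigma\|\mathbf m\|_{W^{1,3/2}}+\sum_m\Big|\iO\mathbf m\cdot\bw_m\Big|\qquad\text{for all }\mathbf m\in W^{1,3/2}(\Omega)^d.
\]
Applying this to $\mathbf m=\rho^n\bu^n-\rho\bu$ shows that $\PP(\rho^n\bu^n)\to\PP(\rho\bu)$ in $L^2(Q_T)$. Hence $\iQ\rho^n\bu^n\cdot\bv^n\to\iQ\rho\bu\cdot\bv$.

Now \eqref{split} yields $\iQ\rho^n|\bu^n|^2\to\iQ\rho|\bu|^2$, so $\bu^n\to\bu$ in $L^2(Q_T)$. This allows us to pass to the limit in \eqref{w2}. Along a further subsequence, $(\bu^n(t),\phi^n(t))$ converges in $L^2\times H^1$ for a.e.\ $t$. So \eqref{w4} follows by lower semicontinuity of the dissipation.

\underline{Step 3: the diffusion law.} Let $\Theta\in\cT_{ik}(\phi)$ vanish on $\{\min(\phi_i,\phi_k)<\eta\}$, and let $K\subset\Omega$ be a compact set containing its spatial support. For fixed $l$, we have $\phi^{n,(l)}\to\phi^{(l)}$ uniformly on $K\times[0,T]$. Choose $l=l(n)\to\infty$ so slowly that $\phi^{n,(l)}-\phi^{(l)}$ still tends to zero uniformly there. Set
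\[
\Theta_n=\Theta\,(1-\zeta_l)(1-\zeta_l^n).
\]
By \eqref{c1}, for large $n$ we have $|\phi^n-\phi|\le\eta/2$ a.e.\ on $\{\Theta_n\ne0\}$. Thus $\Theta_n$ vanishes on $\{\min(\phi_i^n,\phi_k^n)<\eta/2\}$, and it is admissible in \eqref{w3} for the $n$-th solution.

The fields $\Theta_n$ are uniformly bounded. By \eqref{c2} and dominated convergence,
\[
\Theta_n\to\Theta\ \text{ in }L^2(0,T;H^1),\qquad\pt\Theta_n\to\pt\Theta\ \text{ in }L^{3/2}(Q_T),\qquad\Theta_n(0)\to\Theta(0)\ \text{ in }L^2(\Omega).
\]
Consequently $\Theta_n/\phi_i^n$, $\Theta_n/\phi_k^n$ and $\nabla(\Theta_n/\rho^n)$ converge strongly in $L^2(Q_T)$, and $\Theta_n$ converges strongly in $L^5(Q_T)$. On the other hand, $\bg^n$, $\tmu^n$ and $S^n$ converge weakly in $L^2(Q_T)$, and $\bu^n$ converges weakly in $L^3(Q_T)$. By Step 2, $(\bu^n\cdot\nabla)\bu^n\rightharpoonup(\bu\cdot\nabla)\bu$ in $L^{5/4}(Q_T)$. Each term of \eqref{w3} therefore converges, and the error term tends to zero.
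\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:comp} to the solutions from Theorem \ref{thm:app} along a sequence $\eps\to0$, keeping the densities fixed. Lemmas \ref{lem:H2} and \ref{lem:err} verify its hypotheses. The $H^2$ bound in \eqref{H2} passes to the limit, and Lemma \ref{lem:LV} gives the bound on $\nabla\sqrt{\phi_i}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
(a) Put $\Theta_l=\psi(\phi^{(l)})(1-\zeta_l)\theta$. For large $l$, Lemma \ref{lem:cutoff} shows that these fields have the stated properties.

Suppose now that two weak solutions have the same $\bu$ and $\phi$, and let $\bJ$, $\bff$ denote the differences of their fluxes and friction forces. Testing \eqref{w3} with the fields $\Theta_l$ gives $\bff_i/\phi_i=\bff_k/\phi_k$ a.e.\ on $\{\phi_i\phi_k>0\}$, for all $i\ne k$. Since $\bff_i=0$ on $\{\phi_i=0\}$ and $\sum_i\bff_i=0$, we get $\bff=0$. Then $\bJ=0$ by \eqref{fric}.

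(b) Take $b_\eta\in C^1(\R)$ with $b_\eta=0$ on $(-\infty,2\eta]$, $0\le b_\eta'\le1$, and $b_\eta'=1$ on $[3\eta,\infty)$. Put $\Theta^\eta=b_\eta(\phi_i)b_\eta(\phi_k)\theta$. If $\rho_i=\rho_k$, then \eqref{w3} contains no time derivative, and it holds for $\Theta^\eta$ by (a). If $N=2$ and $\rho_1\ne\rho_2$, then $\phi$ is an affine function of $\rho$. Since $\pt\rho=-\Div(\rho\bu)\in L^{3/2}(Q_T)$, we have $\Theta^\eta\in\cT_{12}(\phi)$. In both cases we let $\eta\to0$ by dominated convergence.

(c) Consider \eqref{w2} for a countable dense family of fields $\bw(x)$. For $\rho_i\ne\rho_k$, consider also \eqref{w3} for a countable family of the fields $\Theta_l$ from (a). Outside one null set of times, $\iO\rho\bu\cdot\bw$ and $\iO\bu\cdot\Theta_l$ agree with absolutely continuous functions of $t$. Their initial values are $\iO\rho(\phi_0)\bu_0\cdot\bw$ and $\iO\bu_0\cdot\Theta_l(0)$. We enlarge the null set so that \eqref{w4} holds outside it.

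Let $t_m\to0$ avoid this set, with $\bu(t_m)\rightharpoonup\widetilde\bu$ in $L^2$. Then $\PP\big(\rho(\phi_0)(\widetilde\bu-\bu_0)\big)=0$ and $\iO(\widetilde\bu-\bu_0)\cdot\Theta_l(0)=0$. Since $\Theta_l(0)\to\psi(\phi_0)\theta(0)$ in $L^2$, we get $\widetilde\bu=\bu_0$ outside $Z_0$. The assumed decomposition of $\bu_0$ now gives
\[
\iO\rho(\phi_0)(\widetilde\bu-\bu_0)\cdot\bu_0=0,\qquad\text{hence}\qquad E(\widetilde\bu,\phi_0)=E(\bu_0,\phi_0)+\frac12\iO\rho(\phi_0)|\widetilde\bu-\bu_0|^2.
\]
By \eqref{w4} and lower semicontinuity, $\widetilde\bu=\bu_0$ and the energies converge. This implies strong convergence in $L^2\times H^1$.
\end{proof}

\section{Incompressible Limit}\label{sec:lim}

When all densities equal $1$, system \eqref{model} is the $N$-phase model H with Maxwell--Stefan diffusion:
\begin{equation}\label{modelH}
\begin{aligned}
\pt\bu+\Div(\bu\otimes\bu)&=\Div(2\nu(\phi)\D\bu)-\nabla p-\sum_k\phi_k\nabla\mu_k,&\qquad\Div\bu&=0,\\
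\pt\phi_i+\bu\cdot\nabla\phi_i+\Div\bJ_i&=0,&\sum_i\bJ_i&=0,\\
\phi_i\nabla\mu_i-\phi_i\sum_k\phi_k\nabla\mu_k&=-\bff_i.
\end{aligned}
\end{equation}
Here $\phi_i\nabla\mu_i$ stands for the distribution $\vartheta\nabla\phi_i+\nabla(\phi_i\tmu_i)-\tmu_i\nabla\phi_i$, as in \cite{EG96}. Products with further factors $\phi_k$ are understood in the same way.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The constant in \eqref{H2} does not depend on the density differences, so it can be chosen independent of $n$. Proposition \ref{prop:comp} with $\delta_n=0$ gives the convergence to a weak solution.

Suppose that all $\rho_i$ equal $1$. By \eqref{w1} and \eqref{m5},
\[
\Div\bu^n=-\Div\sum_i\bJ_i^n=\Div\sum_i(\rho_i^n-1)\bJ_i^n.
\]
This gives the stated bound, and $\Div\bu=0$ in the limit. By Proposition \ref{prop:large}(b),
\[
\phi_i\phi_k\nabla(\mu_i-\mu_k)=\phi_i\bff_k-\phi_k\bff_i
\]
in the sense of distributions. Summing over $k$ gives the last line of \eqref{modelH}. The other two lines are \eqref{w2} and \eqref{w1}.
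\end{proof}

\appendix
\section{Technical Tools}

\subsection{Two integral inequalities}
The first inequality is due to Lions and Villani \cite{LV}. We include the proof to account for the boundary.

\begin{lemma}\label{lem:LV}
If $g\in H^2_\bn$ and $g\ge0$, then
\[
\int_{\{g>0\}}\frac{|\nabla g|^4}{g^2}\le(2+\sqrt d)^2\iO|\nabla^2g|^2.
\]
In particular, $\|\nabla g\|_{L^4}^2\le C\|\nabla^2g\|_{L^2}$ if $0\le g\le1$.
\end{lemma}

\begin{proof}
Let $I_\delta=\iO|\nabla g|^4(g+\delta)^{-2}$, which is finite because $\nabla g\in L^6$. Since $\partial_\bn g=0$, integration by parts gives
\[
I_\delta=\iO\frac{\Div(|\nabla g|^2\nabla g)}{g+\delta}\le(2+\sqrt d)\,I_\delta^{1/2}\|\nabla^2g\|_{L^2}.
\]
Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:null}
For $\bu\in\bV$ and $g\in H^2(\Omega)$,
\[
\Big|\iO\big((\bu\cdot\nabla)\bu-\bu\Div\bu\big)\cdot\nabla g\Big|\le C\|g\|_{L^\infty}\|\bu\|_{H^1}^2.
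\]
\end{lemma}

\begin{proof}
Since $\nabla g\in L^3$, the integral is continuous in $\bu\in\bV$, and we may take $\bu$ smooth. On $\partial\Omega$ we have $((\bu\cdot\nabla)\bu)\cdot\bn=-\bu\cdot(\bu\cdot\nabla)\bn$. The integral therefore equals
\[
\iO g\big((\Div\bu)^2-\nabla\bu:(\nabla\bu)^\top\big)-\int_{\partial\Omega}g\,\bu\cdot(\bu\cdot\nabla)\bn.
\]
The trace theorem finishes the proof.
\end{proof}

\subsection{The cut-off lemma}
Fix a smooth nonnegative mollifier supported in the unit ball. Let $\phi^{(l)}$ denote the spatial mollification of $\phi$ at scale $2^{-l}$.

\begin{lemma}\label{lem:cutoff}
Let $\phi\in C([0,T];L^2(\Omega;\G))$ satisfy $\pt\phi=\Div\mathbf F+s$ in $Q_T$, with
\[
\|\nabla\phi\|_4^4+\|\mathbf F\|_2^2+\|s\|_2^2\le A.
\]
Let $K\subset\Omega$ be compact. There are $l_0=l_0(K,\Omega,T)$ and $C=C(A,\Omega,T,N)$ such that for every $l\ge l_0$ there is a function $\zeta_l:Q_T\to[0,1]$ with
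\begin{gather}
|\phi-\phi^{(l)}|\le C2^{-l/24}\qquad\text{a.e.\ in }(K\times(0,T))\cap\{\zeta_l<1\},\label{c1}\\
\|\zeta_l\|_{3/2}+\|\nabla\zeta_l\|_2+\|\pt\zeta_l\|_{3/2}\le C2^{-l/12}.\label{c2}
\end{gather}
On $K\times(0,T)$, the norms of $\nabla\phi^{(l)}$ in $L^\infty$ and of $\pt\phi^{(l)}$ in $L^2$ are bounded in terms of $l$ and $A$.
\end{lemma}

\begin{proof}
The last assertion follows by differentiating the mollifier. For $m\ge l_0$ put
\[
\ell=2^{-m},\qquad\tau=\ell^{3/2},\qquad d_m=\phi^{(m+1)}-\phi^{(m)},\qquad h=1+|\nabla\phi|^4+|\mathbf F|^2+|s|^2.
\]
We choose $l_0\ge1$ so large that $\tau\le T$ and that the ball $B=B(x,\ell)$ lies in $\Omega$ for all $x\in K$. Let $\langle\cdot\rangle$ denote the mean over $B$. The kernel defining $d_m$ has mean zero. Poincar\'e's inequality and the equation for $\phi$ give, at the point $x$,
\[
|d_m|\le C\ell\langle|\nabla\phi|\rangle,\qquad|\pt d_m|\le C\ell^{-1}\langle|\mathbf F|+|s|\rangle.
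\]
By the inequalities of Jensen and Young,
\[
|d_m|^3\le C\ell^3\langle h\rangle,\qquad|d_m|^2|\pt d_m|\le C\ell\langle h\rangle.
\]
Given $t$, choose an interval $I\subset[0,T]$ of length $\tau$ that contains $t$. Since $\ell^3/\tau\le\ell$,
\begin{equation}\label{maj}
|d_m(x,t)|^3\le\frac1\tau\int_I|d_m|^3+3\int_I|d_m|^2|\pt d_m|\le C\ell\int_I\langle h\rangle\le Cz_m(x,t),
\end{equation}
where
\[
z_m(x,t)=\ell^{1-d}\iQ\exp\Big(-\frac{|x-x'|}\ell-\frac{|t-t'|}\tau\Big)h(x',t')\,dx'dt'.
\]
On the torus, $|x-x'|$ is the geodesic distance. The function $z_m$ is Lipschitz, and
\[
|\nabla z_m|\le\frac{z_m}\ell,\qquad|\pt z_m|\le\frac{z_m}\tau,\qquad\iQ z_m\le C\ell\tau=C\ell^{5/2}.
\]
Define $\omega_m=\min\{1,(2\ell^{-1/8}z_m-1)_+\}$. By Chebyshev's inequality, $\omega_m$ vanishes outside a set of measure at most $C\ell^{19/8}$. Moreover $|\nabla\omega_m|\le2/\ell$ and $|\pt\omega_m|\le2/\tau$. Hence
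\[
\|\omega_m\|_{3/2}\le C\ell^{19/12},\qquad\|\nabla\omega_m\|_2\le C\ell^{3/16},\qquad\|\pt\omega_m\|_{3/2}\le C\ell^{1/12}.
\]
Summing over $m$ shows that $\zeta_l=\min\{1,\sum_{m\ge l}\omega_m\}$ satisfies \eqref{c2}.

If $x\in K$ and $\zeta_l(x,t)<1$, then $z_m(x,t)<2^{-m/8}$ for all $m\ge l$. By \eqref{maj}, $|d_m(x,t)|\le C2^{-m/24}$. Since $\phi-\phi^{(l)}=\sum_{m\ge l}d_m$ a.e., this proves \eqref{c1}.
\end{proof}

\end{document}
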